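\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Om}{\Omega}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\tmix}{T_{\textup{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\epsilon=\varepsilon

\begin{document}

\title{A short proof that the switch chain mixes rapidly\\ on monotone graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyer, Jerrum and M\"uller proved that the switch chain on the perfect matchings of a monotone bipartite graph, with $n$ vertices on each side, has mixing time $O(n^7\log n)$. We give a short, self-contained proof, which also improves the bound to $O(n^5\log n)$. It uses no canonical paths. We expand two sums of squares and compare them three rows at a time, and a single application of the Cauchy--Schwarz inequality then bounds the spectral gap.
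\end{abstract}

\section{Introduction}\label{sec:intro}

The number of perfect matchings in a bipartite graph is the permanent of its biadjacency matrix. It is \#P-complete to compute~\cite{Val79}, but it can be approximated in randomised polynomial time, by sampling perfect matchings almost uniformly~\cite{JSV04}. The same sampling problem arises in Statistics, in tests on truncated data~\cite{EP99}. There the matrix has special structure, and one may hope that a very simple sampler will suffice.

Diaconis, Graham and Holmes~\cite{DGH01} proposed such a sampler, now known as the \emph{switch chain}, which repeatedly tries to exchange the partners of two random rows. They conjectured rapid mixing for \emph{monotone} graphs, those in which the 1's of the matrix can be arranged in a staircase. Matthews~\cite{Mat08} and Blumberg~\cite{Blu12} showed that mixing can be exponentially slow in the larger class of biconvex graphs.

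Dyer, Jerrum and M\"uller~\cite{DJM17} settled the monotone case, with the bound
\begin{equation}\label{eq:DJM}
\tmix(\epsilon)\,<\,8n^6\,(n\ln n+2\ln\epsilon^{-1})
\end{equation}
on the mixing time. Their proof constructs canonical paths. Each alternating cycle is unwound in an order supplied by the mountain climbing problem, an invariant is maintained through eight geometric cases, and an encoding bounds the congestion. Dyer and M\"uller~\cite{DM19} later extended this analysis to a class of nonbipartite graphs. We know of no other proof of polynomial mixing for monotone graphs.

Here we prove \eqref{eq:DJM}, for the same chain and the same graphs, with $n^4/8$ in place of $8n^6$. Given a function $f$ on the perfect matchings, we attach to each matching a nonnegative acyclic flow on the $n$ rows, whose values are the changes in $f$ under certain switches. An acyclic flow is controlled by its divergence. The divergence is in turn controlled by the Laplacian of $f$, and this need only be checked on $3\times3$ submatrices. Together the two facts give the spectral gap.

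Bounding a spectral gap by squaring the generator is an established technique, often called the Bochner method; see Boudou, Caputo, Dai Pra and Posta~\cite{BCDP06}. The form closest to ours is due to Caputo~\cite{Cap08}, who discards the terms coming from disjoint pairs of sites and groups the others into triples. Lemma~\ref{lem:square} below is his step. Fu, Qin and Wang~\cite{FQW26} recently applied his reduction to the swap chain on 0-1 matrices with given margins. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS26} applied the Bochner method to the hard-core model, working with upward moves only, as we will. Caputo's criterion requires the triples to make a nonnegative contribution, which is false for monotone graphs. The new ingredient here is the flow, which absorbs the negative terms. The algebra behind it is the splitting of the Hodge Laplacian of a graph into divergence and curl (see~\cite{Lim20}).

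These references are given for credit. The proof uses nothing beyond the diagonalisation of a real symmetric matrix. For general background on Markov chains, see~\cite{LP17}.

\subsection{Notation and definitions}\label{sec:notation}

Let $[n]=\{1,\ldots,n\}$, and let $G=([n]\cup[n]',E)$ be a bipartite graph with \emph{rows} $1,\ldots,n$ and \emph{columns} $1',\ldots,n'$. We write a perfect matching as a permutation $\pi$ of $[n]$ such that $(i,\pi_i')\in E$ for every $i$. The set of perfect matchings is denoted by $\Om$, and is assumed to be nonempty.

A \emph{pair} is a set of two rows, and a \emph{triple} is a set of three rows. We abbreviate the pair $\{i,j\}$ to $ij$. For a pair $e=ij$, the permutation $\pi^e$ is obtained from $\pi$ by exchanging $\pi_i$ and $\pi_j$. If $\pi$ and $\pi^e$ are both in $\Om$, we say that $e$ is a \emph{switch} at $\pi$.

For $f,g:\Om\to\mathbb{R}$, let $\ip fg=\sum_{\pi\in\Om}f(\pi)g(\pi)$ and $\|f\|^2=\ip ff$.

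\subsection{The switch chain}\label{sec:switch}

One step of the chain, from the state $\pi\in\Om$, is as follows.
\begin{enumerate}
\item Draw $i$ and $j$ from $[n]$, independently and uniformly.
\item If $i\neq j$ and $ij$ is a switch at $\pi$, move to $\pi^{ij}$. Otherwise remain at $\pi$.
\end{enumerate}
Thus each switch is made with probability $2/n^2$. The transition matrix $P$ is symmetric, so the uniform distribution on $\Om$ is stationary. The \emph{transition graph} $\CG$ has vertex set $\Om$, with an edge joining $\pi$ to $\pi^e$ for each switch $e$ at $\pi$.

Section~\ref{sec:monotone} records the two properties of monotone graphs that we need. Section~\ref{sec:analysis} proves the mixing time bound, which is Theorem~\ref{thm:main}, and Section~\ref{sec:conclusions} comments on what remains open.

\section{Monotone graphs}\label{sec:monotone}

The graph $G$ is \emph{monotone} if its rows and columns can be numbered so that each row $i$ has neighbourhood $\{k':\alpha_i\le k\le\beta_i\}$, where
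\[
\alpha_1\le\alpha_2\le\cdots\le\alpha_n\qquad\text{and}\qquad\beta_1\le\beta_2\le\cdots\le\beta_n .
\]
Renumbering does not affect the chain, so from now on $G$ is a monotone graph numbered in this way.

\subsection{Ergodicity}

A pair $ij$ with $i<j$ is an \emph{inversion} of $\pi$ if $\pi_i>\pi_j$. The following fact is well known~\cite{DGH01,DJM17}.

\begin{lemma}\label{lem:sort}
Every inversion of a matching $\pi\in\Om$ is a switch at $\pi$. Hence $\CG$ is connected.
\end{lemma}
\begin{proof}
If $i<j$ and $\pi_i>\pi_j$, then $\alpha_i\le\alpha_j\le\pi_j<\pi_i\le\beta_i\le\beta_j$. So rows $i$ and $j$ are each adjacent to both $\pi_i'$ and $\pi_j'$. Any permutation can be sorted by exchanging inverted pairs, so every matching is connected in $\CG$ to the identity.
\end{proof}

A switch at $\pi$ which is not an inversion of $\pi$ will be called an \emph{up-switch}. Each edge of $\CG$ is an up-switch at exactly one of its two ends.

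\subsection{Three rows}

Fix a triple $T$, and partition $\Om$ into \emph{$T$-blocks} by placing two matchings in the same block when they agree on all rows outside $T$. The matchings in a block assign the same three columns to $T$. Numbering these rows and columns $1,2,3$ in increasing order, we may regard the block as a set of permutations of $[3]$. The possibilities are shown in Fig.~\ref{fig:blocks}.

\begin{lemma}\label{lem:blocks}
Every $T$-block is of one of the following types.
\begin{enumerate}
\item[\textup{(a)}] A subset of $\{123,213,132\}$ containing $123$.
\item[\textup{(b)}] The set $\{123,213,132\}$ together with one of $231$, $312$. This induces a $4$-cycle in $\CG$.
\item[\textup{(c)}] All six permutations. This induces $K_{3,3}$ in $\CG$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sort}, a block is closed under exchanging inverted pairs. So it contains $123$. If it contains $231$ or $312$, it also contains $213$ and $132$. If it contains $321$, it also contains both $231$ and $312$. Finally, if it contains both $231$ and $312$, then these two and $123$ use all nine edges between the three rows and three columns, so all six permutations occur. The induced graphs are as stated because two permutations of $[3]$ differ by one exchange exactly when they have opposite parity.
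\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,line width=0.7pt,yscale=0.85]
\begin{scope}
\node (a0) at (0,0) {$123$};
\node (a1) at (-1,1) {$213$};
\node (a2) at (1,1) {$132$};
\draw[->] (a0)--(a1); \draw[->] (a0)--(a2);
\node at (0,-0.7) {(a)};
\end{scope}
\begin{scope}[xshift=4.2cm]
\node (b0) at (0,0) {$123$};
\node (b1) at (-1,1) {$213$};
\node (b2) at (1,1) {$132$};
\node (b3) at (0,2) {$231$ or $312$};
\draw[->] (b0)--(b1); \draw[->] (b0)--(b2);
\draw[->] (b1)--(b3); \draw[->] (b2)--(b3);
\node at (0,-0.7) {(b)};
\end{scope}
\begin{scope}[xshift=8.4cm]
\node (c0) at (0,0) {$123$};
\node (c1) at (-1,1) {$213$};
\node (c2) at (1,1) {$132$};
\node (c3) at (-1,2.2) {$231$};
\node (c4) at (1,2.2) {$312$};
\node (c5) at (0,3.2) {$321$};
\draw[->] (c0)--(c1); \draw[->] (c0)--(c2); \draw[->] (c0)--(c5);
\draw[->] (c1)--(c3); \draw[->] (c1)--(c4);
\draw[->] (c2)--(c3); \draw[->] (c2)--(c4);
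\draw[->] (c3)--(c5); \draw[->] (c4)--(c5);
\node at (0,-0.7) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The three types of block. Arrows are up-switches. In (a), either leaf may be absent.}
\label{fig:blocks}
\end{figure}

\section{Analysis of the switch chain}\label{sec:analysis}

For the chain started at $\pi$, the variation distance from the uniform distribution after $t$ steps is
\[
\Delta_\pi(t)=\tfrac12\sum_{\sigma\in\Om}\bigl|P^t(\pi,\sigma)-|\Om|^{-1}\bigr| .
\]
For $0<\epsilon<1$, the \emph{mixing time} is $\tmix(\epsilon)=\max_{\pi}\min\{t:\Delta_\pi(t)\le\epsilon\}$. It is zero when $n=1$, so we suppose that $n\ge2$.

\subsection{The Laplacian and its square}\label{sec:laplacian}

For $f:\Om\to\mathbb{R}$ and a pair $e$, let
\[
\nabla_ef(\pi)=\begin{cases}f(\pi)-f(\pi^e),&\text{if $e$ is a switch at $\pi$;}\\ 0,&\text{otherwise.}\end{cases}
\]
Then $L=\sum_e\nabla_e$ is the Laplacian of $\CG$, and $P=I-2L/n^2$. The matrix $L$ is symmetric, and $\ip f{Lf}$ is the sum of $(f(\pi)-f(\sigma))^2$ over the edges $\{\pi,\sigma\}$ of $\CG$. So its eigenvalues are nonnegative and, by Lemma~\ref{lem:sort}, its kernel consists of the constant functions. We will bound the other eigenvalues from below by comparing $\ip f{Lf}$ with $\|Lf\|^2$.

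Fix $f$. For a triple $T=\{i,j,k\}$, define a function on $\Om$ by
\[
s_T=\nabla_{ij}f\,\nabla_{ik}f+\nabla_{ik}f\,\nabla_{jk}f+\nabla_{ij}f\,\nabla_{jk}f .
\]
Suppose that $f$ takes the values $a,b,c,d$, in order, around a $4$-cycle of $\CG$. Multiplying the two differences at each vertex of the cycle, and adding, gives
\begin{equation}\label{eq:cycle}
(a-b)(a-d)+(b-a)(b-c)+(c-b)(c-d)+(d-c)(d-a)=(a-b+c-d)^2\ge0 .
\end{equation}

\begin{lemma}\label{lem:square}
$\displaystyle\|Lf\|^2\ \ge\ 2\ip f{Lf}+2\sum_T\sum_{\pi\in\Om}s_T(\pi)$.
\end{lemma}
\begin{proof}
Expand $\|Lf\|^2=\sum_{e,e'}\ip{\nabla_ef}{\nabla_{e'}f}$, where $e$ and $e'$ range independently over all pairs. The terms with $e=e'$ count each edge of $\CG$ from both ends, and so total $2\ip f{Lf}$. If $e$ and $e'$ have exactly one row in common, they lie in a unique triple, so these terms total $2\sum_T\sum_\pi s_T(\pi)$.

If $e$ and $e'$ are disjoint, switching one does not affect whether the other is a switch. Hence the matchings at which both are switches are partitioned into $4$-cycles $\pi,\ \pi^e,\ (\pi^e)^{e'},\ \pi^{e'}$. All other matchings contribute zero, so $\ip{\nabla_ef}{\nabla_{e'}f}\ge0$ by~\eqref{eq:cycle}.
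\end{proof}

The sum of $s_T$ over a block of type (a) can be negative, so we cannot simply discard these terms.

\subsection{Construction of flows}\label{sec:flows}

For $\pi\in\Om$ and rows $i<j$, let
\[
w_{ij}(\pi)=\begin{cases}|\nabla_{ij}f(\pi)|,&\text{if $ij$ is an up-switch at $\pi$;}\\ 0,&\text{otherwise.}\end{cases}
\]
Since each edge of $\CG$ is an up-switch at exactly one end,
\begin{equation}\label{eq:energy}
\ip f{Lf}=\sum_{\pi\in\Om}\sum_{i<j}w_{ij}(\pi)^2 .
\end{equation}
We view $w_{ij}(\pi)$ as a flow from row $i$ to the later row $j$. Its \emph{divergence}, or net outflow, at row $k$ is
\[
d_k(\pi)=\sum_{j>k}w_{kj}(\pi)-\sum_{i<k}w_{ik}(\pi).
\]
All flow moves in the same direction, so it cannot be large unless the divergence is large.

\begin{lemma}\label{lem:flow}
At every $\pi\in\Om$, we have $\sum_{i<j}w_{ij}^2\le\binom n2\sum_kd_k^2$.
\end{lemma}
\begin{proof}
Fix $i<n$. Flow between two of the first $i$ rows cancels in $d_1+\cdots+d_i$, so this sum equals $\sum_{h\le i<j}w_{hj}$. As the $w_{hj}$ are nonnegative, the Cauchy--Schwarz inequality gives
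\[
\sum_{j:\,j>i}w_{ij}^2\ \le\ \Bigl(\sum_{j:\,j>i}w_{ij}\Bigr)^2\ \le\ (d_1+\cdots+d_i)^2\ \le\ i\sum_kd_k^2 .
\]
Now sum over $i=1,\ldots,n-1$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
$\displaystyle\sum_{\pi\in\Om}\sum_kd_k(\pi)^2\ \le\ \|Lf\|^2$.
\end{lemma}
\begin{proof}
For a triple $T=\{i,j,k\}$ with $i<j<k$, let
\[
r_T=w_{ij}w_{ik}+w_{ik}w_{jk}-w_{ij}w_{jk}.
\]
Up to a factor $2$, these are the cross terms which $T$ contributes to $d_i^2$, $d_k^2$ and $d_j^2$ respectively. Thus $\sum_kd_k^2=2\sum_{i<j}w_{ij}^2+2\sum_Tr_T$ at every $\pi$, and \eqref{eq:energy} gives
\[
\sum_{\pi\in\Om}\sum_kd_k(\pi)^2=2\ip f{Lf}+2\sum_T\sum_{\pi\in\Om}r_T(\pi).
\]
By Lemma~\ref{lem:square}, it is therefore enough to show that
\begin{equation}\label{eq:local}
\sum_{\pi\in B}r_T(\pi)\ \le\ \sum_{\pi\in B}s_T(\pi)
\end{equation}
for every triple $T$ and every $T$-block $B$. We number the rows of $T$ as $1,2,3$, consider only switches within $T$, and take the types of Lemma~\ref{lem:blocks} in turn.

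\smallskip
\emph{Type} (a). At $213$ and at $132$, if present, there is only one switch, so $r_T=s_T=0$. At $123$ the pair $13$ is not a switch, so
\[
r_T=-|\nabla_{12}f|\,|\nabla_{23}f|\ \le\ \nabla_{12}f\,\nabla_{23}f=s_T .
\]

\emph{Type} (b). The right side of \eqref{eq:local} is nonnegative, by~\eqref{eq:cycle}. At $123$ we have $w_{13}=0$, so $r_T\le0$. Each of the other three matchings has at most one up-switch, so $r_T=0$ there.

\smallskip
\emph{Type} (c). Let $D$ be the sum of the squared differences of $f$ along the nine edges in $B$. At each matching,
\[
2r_T=w_{12}^2+w_{13}^2+w_{23}^2-(w_{12}+w_{23}-w_{13})^2\ \le\ w_{12}^2+w_{13}^2+w_{23}^2 ,
\]
and hence $2\sum_{\pi\in B}r_T(\pi)\le D$. On functions on $B$, the operator $L_B=\nabla_{12}+\nabla_{13}+\nabla_{23}$ is the Laplacian of $K_{3,3}$, whose eigenvalues are $0$, $3$ and $6$. So, with sums taken over $B$, we have $\|L_Bf\|^2\ge3\ip f{L_Bf}=3D$. Expanding the square,
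\[
2\sum_{\pi\in B}s_T(\pi)=\|L_Bf\|^2-2D\ \ge\ D .
\]
This proves \eqref{eq:local} in all cases.
\end{proof}

\subsection{Spectral gap and mixing time}\label{sec:mixing}

Combining \eqref{eq:energy} with Lemmas~\ref{lem:flow} and~\ref{lem:key}, we find that every $f$ satisfies
\[
\ip f{Lf}\ \le\ \binom n2\,\|Lf\|^2 .
\]
Taking $f$ to be an eigenfunction of $L$ with eigenvalue $\lambda>0$ gives $\lambda\ge\binom n2^{-1}>2/n^2$. So, on the functions with sum zero, every eigenvalue of $P=I-2L/n^2$ is at most $1-4/n^4$. The diagonal entries of $P$ are at least $1/n$, so $P=\frac1nI+(1-\frac1n)Q$ for a stochastic matrix $Q$. Hence every eigenvalue of $P$ is at least $-1+2/n\ge-(1-4/n^4)$.

Let $u$ be the uniform distribution and $\delta_\pi$ the point mass at $\pi$. Then $\delta_\pi-u$ has sum zero and norm at most $1$. Using Cauchy--Schwarz and $|\Om|\le n^n$,
\[
\Delta_\pi(t)\ \le\ \tfrac12\sqrt{|\Om|}\;\bigl\|P^t(\delta_\pi-u)\bigr\|\ \le\ \tfrac12\,n^{n/2}e^{-4t/n^4}.
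\]
Let $t$ be the largest integer strictly less than $t^*=\frac18n^4(n\ln n+2\ln\epsilon^{-1})$. Then $t\ge t^*-1$, so $\Delta_\pi(t)\le\frac12e^{4/n^4}\epsilon\le\frac12e^{1/4}\epsilon<\epsilon$. We have proved the following.

\begin{theorem}\label{thm:main}
Let $G=([n]\cup[n]',E)$ be any monotone graph with a perfect matching. For every $0<\epsilon<1$, the switch chain on $G$ has mixing time
\[
\tmix(\epsilon)\,<\,\tfrac18\,n^4\,(n\ln n+2\ln\epsilon^{-1}).
\]
\end{theorem}

This is smaller than the bound \eqref{eq:DJM} by a factor of $64n^2$. For fixed $\epsilon$, and indeed for all $\epsilon\ge1/n!$, it is $O(n^5\log n)$.

\section{Conclusions}\label{sec:conclusions}

Monotonicity entered the proof only through Lemma~\ref{lem:sort}. What it provides is a single ordering of the rows and columns in which every block looks like one of those in Fig.~\ref{fig:blocks}. In particular, the row shared by the two switches of a block of type (a) is always the middle one. This is what allows the negative terms to be matched with flow passing through that row.

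We do not claim that Theorem~\ref{thm:main} is sharp. The monotone graph consisting of a $4$-cycle and $n-2$ disjoint edges has spectral gap $4/n^2$, so the smallest gap in the class lies between $4/n^4$ and $4/n^2$. Our argument throws away the squares \eqref{eq:cycle} coming from disjoint pairs, and it would be interesting to know whether they can recover the factor of order $n^2$ lost in Lemma~\ref{lem:flow}. Even that would give only $O(n^3\log n)$ by the calculation in Section~\ref{sec:mixing}, so the $O(n^2\log n)$ mixing time conjectured in~\cite{DGH01} would need a further idea.

\end{document}
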